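\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pb}{pb}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Displacement off a thin set]{Displacement off a thin set and the
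Poisson bracket invariant of contact covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D10, 53D35}
\keywords{Contact Hofer norm, displacement energy, Poisson bracket
invariant, partition of unity, open book.}

\begin{abstract}
We show that every closed contact manifold of dimension at least three has
finite open covers whose contact displacement energy and contact Poisson
bracket invariant are both arbitrarily small. This answers negatively a
question of Jun Zhang, who asked whether the product of these two quantities
is bounded away from zero. The answer is negative even in dimension three,
although the corresponding bound holds on symplectic surfaces. The proof rests
on a displacement theorem: for every $\eps>0$ one can remove a compact set of
Minkowski codimension greater than one so that all compact subsets of what
remains have displacement energy less than $\eps$.
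\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

This paper compares two measurements of a finite open cover of a closed
contact manifold. One is the energy needed to displace the members of the
cover. The other is the Poisson bracket invariant, which records how far the
subordinate partitions of unity are from commuting. Zhang, \cite{Zh}, proved
for a large class of contact manifolds that the invariant is bounded from
below in terms of the energy and the number of sets in the cover, and asked
whether the number of sets can be removed from the bound. We show that this is
impossible on every closed contact manifold of dimension at least three.

The argument has two steps. We first find a very small compact set whose
complement is exhausted by sets of small displacement energy. This step is
based on the dynamics of a pair of functions with everywhere positive contact
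Poisson bracket. We then move the small set around by contactomorphisms and
average. The outcome is a partition of unity which is nearly constant and yet
subordinate to a cover by sets of small energy.

Throughout the paper, $Y$ is a closed connected manifold of dimension $2n+1$
with a fixed contact form $\alpha$, and $\xi=\ker\alpha$. Distances are taken
in an auxiliary Riemannian metric, and volumes with respect to
$\alpha\wedge(d\alpha)^n$.

\subsection{Displacement off a thin set}
Following Shelukhin, \cite{Sh}, define the \emph{length} of a contact isotopy
$\psi_t$, $t\in[0,1]$, with contact Hamiltonian $h_t$ to be
$\int_0^1\max_Y|h_t|\,dt$. The \emph{displacement energy} $e_\alpha(Z)$ of a
subset $Z\subset Y$ is the infimum of the lengths of the isotopies with
$\psi_0=\mathit{id}$ and $\psi_1(Z)\cap Z=\emptyset$. Denote by
$B_\delta(\Gamma)$ the open $\delta$-neighborhood of a set $\Gamma$. We call a
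compact set $\Gamma\subset Y$ \emph{thin} if there are constants $C,\beta>0$
such that
\begin{equation}
\label{eq:thin}
\vol B_\delta(\Gamma)\leq C\delta^{1+\beta}\quad\text{for all }\delta>0.
\end{equation}
For instance, a closed submanifold of codimension at least two is thin, while a
hypersurface is not.

\begin{Theorem}[Displacement off a thin set]
\label{thm:disp}
Assume that $\dim Y\geq 3$. For every $\eps>0$ there is a thin compact set
$\Gamma\subset Y$ such that $e_\alpha(Z)<\eps$ for every compact set
$Z\subset Y\smallsetminus\Gamma$.
\end{Theorem}

The bound is uniform in $Z$, and $Z$ can fill all but an arbitrarily small part
of the volume of $Y$. Thus the theorem has no counterpart on closed symplectic
manifolds, where a displaceable set occupies at most half of the volume.

The set $\Gamma$ is obtained from the asymptotically holomorphic functions of
Ibort, Mart\'{\i}nez-Torres and Presas, \cite{IMP}, which also underlie the
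open books of Giroux and Mohsen, \cite{Gi}. One should think of $\Gamma$ as the
union of the skeleta of two opposite pages. The idea of contracting the
complement of one skeleton onto the other is not new. It appears in the work of
Courte and Massot, \cite{CM}, and Hedicke and Shelukhin, \cite{HS}, use such
contractions to bound the contact Hofer norm and to establish a
$C^0$-continuity property of this norm. Theorem \ref{thm:disp} is close in
spirit to their results. What we need here are two quantitative facts, the
uniform energy bound and the volume estimate \eqref{eq:thin}. We derive both
from a single differential inequality, without using the Weinstein structure of
the pages.

\subsection{The Poisson bracket invariant}
Let $\{\cdot\,,\cdot\}$ be the contact Poisson bracket of $\alpha$; see Section
\ref{sec:bracket}. For a smooth partition of unity $\vec f=(f_1,\ldots,f_N)$ on
$Y$, set
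$$
P_\alpha(\vec f\,)=\max_{\lambda,\mu\in[-1,1]^N}\ \max_Y\
\Big|\Big\{\sum_i\lambda_if_i,\ \sum_j\mu_jf_j\Big\}\Big|.
$$
For a finite open cover $\CU=\{U_1,\ldots,U_N\}$ of $Y$, set
$$
\pb_\alpha(\CU)=\inf_{\vec f}P_\alpha(\vec f\,)
\quad\text{and}\quad
e_\alpha(\CU)=\max_i e_\alpha(U_i),
$$
where the infimum is over all partitions of unity with $\supp f_i\subset U_i$.

The invariant $\pb_\alpha$ was introduced in \cite{Zh}. Its symplectic
prototype is due to Polterovich, \cite{Po}, and goes back to the work of Entov,
Polterovich and Zapolsky, \cite{EPZ}. Polterovich asked whether the symplectic
invariant of a cover is at least a constant divided by the largest displacement
energy of its members. Buhovsky, Logunov and Tanny, \cite{BLT}, proved that
this is so on surfaces.

In the contact setting, two lower bounds are known for covers by $N\geq 2$
displaceable sets. If the universal cover of the contactomorphism group carries
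a non-zero monotone homogeneous quasi-morphism with the vanishing property, as
happens for $\R P^{2n+1}$, then $\pb_\alpha(\CU)\geq c/N^2$ with $c>0$
independent of $\CU$; see \cite[Theorem E]{Zh}. If $Y$ has an aspherical
$G$-filling in which some point has a non-trivial stabilizer, then
\begin{equation}
\label{eq:zhang}
\pb_\alpha(\CU)\geq\frac{1}{16N(N-1)\,e_\alpha(\CU)};
\end{equation}
see \cite[Theorem F]{Zh}. For the latter class of manifolds, Zhang posed the
contact version of Polterovich's question.

\begin{Question}[{\cite[Section 1.4]{Zh}}]
\label{q:zhang}
Is there a constant $C>0$, depending only on $(Y,\alpha)$, such that
\begin{equation}
\label{eq:question}
\pb_\alpha(\CU)\geq \frac{C}{e_\alpha(\CU)}
\end{equation}
for every finite open cover $\CU$ of $Y$ by displaceable sets?
\end{Question}

He also suggested that in dimension three one might prove \eqref{eq:question}
by adapting the method of \cite{BLT} to surfaces transverse to the Reeb flow.
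Our main result is that \eqref{eq:question} fails in all dimensions greater
than one, and fails in the strongest possible way.

\begin{Theorem}
\label{thm:main}
Assume that $\dim Y\geq 3$ and let $\eps>0$. There are constants $C,\gamma>0$
such that, for every sufficiently large $N$, the manifold $Y$ has a cover
$\CU$ by $N$ open sets with
$$
e_\alpha(\CU)<\eps\quad\text{and}\quad \pb_\alpha(\CU)\leq C N^{-\gamma}.
$$
In particular, $e_\alpha(\CU)$ and $\pb_\alpha(\CU)$ can be made arbitrarily
small simultaneously.
\end{Theorem}

No assumption is made on the contact structure or on the Reeb flow. Hence, on
no such manifold is there a positive lower bound for $\pb_\alpha(\CU)$ in terms
of $e_\alpha(\CU)$ alone. Moreover, the theorem shows that a negative power of
$N$ has to appear in both of Zhang's bounds. Together with an elementary
argument on the circle, it gives a complete answer to Question \ref{q:zhang}.

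\begin{Corollary}
\label{cor:main}
A constant $C>0$ as in Question \ref{q:zhang} exists if and only if
$\dim Y=1$.
\end{Corollary}

\begin{Remark}
Our exponent $\gamma$ depends on $(Y,\alpha)$ and $\eps$, and we make no claim
that it is optimal. Also, in the covers we construct, every point belongs to at
least half of the sets. Thus Theorem \ref{thm:main} says nothing about covers
of bounded multiplicity.
\end{Remark}

\subsection{Refinements}
Recall that a cover $\CU$ refines a cover $\CW$ if every member of $\CU$ is
contained in a member of $\CW$. Refining a cover cannot decrease its Poisson
bracket invariant. The next theorem shows that the energy of an arbitrary cover
can be made small at almost no cost.

\begin{Theorem}
\label{thm:refine}
Assume that $\dim Y\geq3$. Every finite open cover $\CW$ of $Y$ has, for every
$\eps>0$, a finite open refinement $\CU$ such that
$$
e_\alpha(\CU)<\eps\quad\text{and}\quad
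\pb_\alpha(\CW)\leq\pb_\alpha(\CU)<\pb_\alpha(\CW)+\eps.
$$
\end{Theorem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes our conventions and states the theorem from
\cite{IMP}, which is the only deep result that the proofs rely on. In Section
\ref{sec:pairs} we introduce positive pairs of functions, show that arbitrarily
small ones exist, and describe their flows. The theorems stated above are
proved in Section \ref{sec:proofs}.

\section{Preliminaries}
\label{sec:prelim}

Fix a complex structure $J$ on $\xi$ compatible with $d\alpha$. From now on we
use the Riemannian metric which equals $d\alpha(\cdot,J\cdot)$ on $\xi$ and
makes the Reeb vector field $R$ a unit vector orthogonal to $\xi$. Thinness
does not depend on the choice of metric.

\subsection{Contact Hamiltonians and the bracket}
\label{sec:bracket}
Our signs are those of \cite{Zh}. The contact vector field of a function $F$ is
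$$
X_F=FR+X^\xi_F,
$$
where $X^\xi_F$ is the section of $\xi$ with
$d\alpha(X^\xi_F,\cdot)|_\xi=-dF|_\xi$. It satisfies
$L_{X_F}\alpha=(RF)\,\alpha$. The contact Poisson bracket is the skew-symmetric
operation
\begin{equation}
\label{eq:bracket}
\{F,G\}=X_FG-G\,RF=F\,RG-G\,RF+dG(X^\xi_F).
\end{equation}
In particular, $\{1,G\}=RG$. Since $|X^\xi_F|\leq|dF|$, we have at every point
\begin{equation}
\label{eq:jet}
|\{F,G\}|\leq |F|\,|dG|+|G|\,|dF|+|dF|\,|dG|.
\end{equation}

For a complex-valued function $s=u+iv$, write
$ds|_\xi=\p_\xi s+\bar\p_\xi s$ for the decomposition into complex linear and
anti-linear parts, and measure these parts in the operator norm. Then
\begin{equation}
\label{eq:complex}
\{u,v\}=\im(\bar s\,Rs)+|\p_\xi s|^2-|\bar\p_\xi s|^2.
\end{equation}
Indeed, choose unitary coordinates $z_j=x_j+iy_j$ on $\xi$ at a given point, so
that $d\alpha=\sum dx_j\wedge dy_j$, and write
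$ds|_\xi=\sum(p_j\,dz_j+q_j\,d\bar z_j)$. We obtain
$$
dv(X^\xi_u)=\sum_j\big(u_{x_j}v_{y_j}-u_{y_j}v_{x_j}\big)
=\sum_j\big(|p_j|^2-|q_j|^2\big),
$$
while $u\,Rv-v\,Ru=\im(\bar s\,Rs)$.

\subsection{Displacement energy}
The length of an isotopy does not change when time is reparametrized, so we may
use any compact time interval. Clearly, $e_\alpha(Z')\leq e_\alpha(Z)$ when
$Z'\subset Z$.

For a coorientation-preserving contactomorphism $g$, define the function
$\kappa(g)$ by $g^*\alpha=e^{\kappa(g)}\alpha$. If $\psi_t$ has Hamiltonian
$h_t$, then $g^{-1}\psi_tg$ has Hamiltonian $e^{-\kappa(g)}\,h_t\circ g$.
Therefore,
\begin{equation}
\label{eq:conj}
e_\alpha\big(g^{-1}(Z)\big)\leq 2\,e_\alpha(Z)
\quad\text{whenever}\quad |\kappa(g)|\leq\log 2.
\end{equation}

\subsection{Asymptotically holomorphic functions}
We use the main theorem of \cite{IMP}, for the trivial line bundle, in the form
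in which it is stated by Giroux in his outline of the proof of
\cite[Th\'eor\`eme 10]{Gi}.

\begin{Theorem}[\cite{IMP}]
\label{thm:IMP}
Assume that $\dim Y\geq 3$. There exist constants $C,\eta>0$ and, for all
sufficiently large integers $k$, smooth functions $s_k\colon Y\to\C$ such that
\begin{itemize}
\item $|s_k|\leq C$, $\ |ds_k-iks_k\alpha|\leq C\sqrt k\ $ and
$\ |\bar\p_\xi s_k|\leq C$ everywhere on $Y$;
\item $|\p_\xi s_k|\geq\eta\sqrt k$ at every point where $|s_k|\leq\eta$.
\end{itemize}
\end{Theorem}

\section{Positive pairs}
\label{sec:pairs}

On a closed symplectic manifold the Poisson bracket of two functions has zero
mean. On a closed contact manifold it can be positive everywhere. In this
section we show that the flow of the first function then has an attractor and a
repeller, and we obtain the estimates needed for Theorem \ref{thm:disp}. We
assume throughout that $n\geq1$.

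\subsection{Definition and existence}

\begin{Definition}
Let $a>0$. Smooth functions $u$ and $v$ on $Y$ form a \emph{positive pair of
size $a$} if $\{u,v\}\geq 1$ and $u^2+v^2\leq a^2$ everywhere.
\end{Definition}

\begin{Example}
\label{ex:sphere}
Equip the unit sphere in $\C^{n+1}$ with the form
$\alpha=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$, and let
$s=u+iv=\frac12\sum z_j^2$. Then $Rs=4is$, $\bar\p_\xi s=0$ and
$|\p_\xi s|^2=1-4|s|^2$. By \eqref{eq:complex}, $\{u,v\}=1$. Hence $(u,v)$ is a
positive pair of size $1/2$, and it descends to $\R P^{2n+1}$.
\end{Example}

\begin{Proposition}
\label{prop:exist}
For every $a>0$ there is a positive pair of size $a$ on $Y$.
\end{Proposition}

\begin{proof}
Let $s_k=u_k+iv_k$ be as in Theorem \ref{thm:IMP}. Since
$|Rs_k-iks_k|\leq C\sqrt k$, we have
$$
\im(\bar s_k\,Rs_k)\geq k|s_k|^2-C\sqrt k\,|s_k|
\geq \frac k2|s_k|^2-\frac{C^2}{2}.
$$
At every point, either $|s_k|\geq\eta$ or $|\p_\xi s_k|\geq\eta\sqrt k$. Thus
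\eqref{eq:complex} gives
$$
\{u_k,v_k\}\geq \frac k2|s_k|^2+|\p_\xi s_k|^2-\frac{3C^2}{2}
\geq\frac{\eta^2k}{2}-\frac{3C^2}{2}\geq\frac{\eta^2k}{4}
$$
for large $k$. Multiplying $s_k$ by $2/(\eta\sqrt k)$, we obtain a positive
pair of size $2C/(\eta\sqrt k)$, which is at most $a$ when $k$ is large.
\end{proof}

\subsection{The flow of a positive pair}

\subsubsection{Notation}
Let $(u,v)$ be a positive pair of size $a$. Denote by $\varphi^t$ the flow of
$X_u$, and set $\kappa_t=\kappa(\varphi^t)$. Thus $\kappa_0=0$ and
$\p_t\kappa_t=(Ru)\circ\varphi^t$. For $x\in Y$, set
$$
V_x(t)=e^{-\kappa_t(x)}\,v\big(\varphi^t(x)\big).
$$
Let $A=\{v\geq0\}$ and $S=\{v=0\}$. Finally, let
$$
\Gamma^\pm=\big\{x\in Y \mid \pm v\big(\varphi^t(x)\big)\geq 0
\text{ for all }t\in\R\big\}
\quad\text{and}\quad \Gamma=\Gamma^+\cup\Gamma^-.
$$
The sets $\Gamma^\pm$ are compact and invariant under the flow. In Example
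\ref{ex:sphere}, they are the Legendrian spheres lying in the subspaces
$e^{\pm i\pi/4}\R^{n+1}$.

\subsubsection{Properties}
\label{sec:properties}
These objects have the following properties.

\begin{itemize}
\item[(P1)] We have $u\circ\varphi^t=e^{\kappa_t}u$ and, for all $x$ and $t$,
$$
V_x'(t)\geq e^{-\kappa_t(x)}\geq\frac1a\sqrt{u(x)^2+V_x(t)^2}.
$$

\item[(P2)] Zero is a regular value of $u$. On $\Gamma^\pm$ we have $u=0$ and
$\pm v>0$.

\item[(P3)] If $Z\subset Y\smallsetminus\Gamma$ is compact, then
$Z\subset\varphi^{-T}(A)$ and $Z\cap\varphi^T(A)=\emptyset$ for all
sufficiently large $T$.

\item[(P4)] For every $t\in\R$, we have $|u|\leq a/\cosh(t/a)$ on
$\varphi^t(S)$.

\item[(P5)] There is a constant $C_0$ such that
$e^{\kappa_t}\leq C_0\,e^{-t/a}$ on $A$ for all $t\geq0$.

\item[(P6)] The set $\Gamma$ is thin.
\end{itemize}

\subsubsection{Proofs of the properties}

\emph{(P1)} By \eqref{eq:bracket}, every function $F$ satisfies
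$$
\frac{d}{dt}\big(e^{-\kappa_t}F\circ\varphi^t\big)
=e^{-\kappa_t}\big(X_uF-F\,Ru\big)\circ\varphi^t
=e^{-\kappa_t}\{u,F\}\circ\varphi^t.
$$
Taking $F=u$, we obtain the identity. Taking $F=v$, we obtain the first
inequality. The second one holds because
$$
u(x)^2+V_x(t)^2=e^{-2\kappa_t(x)}\,(u^2+v^2)\big(\varphi^t(x)\big)
\leq a^2e^{-2\kappa_t(x)}.
$$
Note, in particular, that $V_x$ is strictly increasing and has the same sign as
$v(\varphi^t(x))$.

\smallskip

\emph{(P2)} If $u$ and $du$ both vanished at a point, so would $\{u,v\}$, by
\eqref{eq:jet}. Hence zero is a regular value of $u$. If $u(x)\neq0$, then
$V_x'\geq|u(x)|/a$ on all of $\R$. Thus $V_x$ takes both signs, and
$x\notin\Gamma$. Finally, $v(x)=V_x(0)>V_x(-1)\geq0$ for $x\in\Gamma^+$, and
$v(x)=V_x(0)<V_x(1)\leq0$ for $x\in\Gamma^-$.

\smallskip

\emph{(P3)} Since $V_x$ is increasing, the open sets $\{v\circ\varphi^T>0\}$
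increase with $T$, and their union is $Y\smallsetminus\Gamma^-$. So, for large
$T$,
$$
Z\subset\{v\circ\varphi^T>0\}\subset\varphi^{-T}(A).
$$
Likewise, the open sets
$\{v\circ\varphi^{-T}<0\}=Y\smallsetminus\varphi^T(A)$ increase with $T$, and
their union is $Y\smallsetminus\Gamma^+$. Hence they too contain $Z$ for large
$T$.

\smallskip

\emph{(P4)} Let $x\in S$, so that $V_x(0)=0$. If $u(x)=0$, then $u$ vanishes
along the orbit of $x$ and there is nothing to prove. Otherwise, (P1) yields
$$
\frac{d}{dt}\arsinh\frac{V_x(t)}{|u(x)|}
=\frac{V_x'(t)}{\sqrt{u(x)^2+V_x(t)^2}}\geq\frac1a.
$$
Therefore, $|V_x(t)|\geq|u(x)|\sinh(|t|/a)$ for all $t\in\R$. Applying (P1)
once more, we get
$$
\big|u\big(\varphi^t(x)\big)\big|=e^{\kappa_t(x)}|u(x)|
\leq\frac{a\,|u(x)|}{\sqrt{u(x)^2+V_x(t)^2}}\leq\frac{a}{\cosh(t/a)}.
$$

\smallskip

\emph{(P5)} Set $K=\max_Y|Ru|$. Then $|\kappa_t|\leq K$ for $t\in[0,1]$, which
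gives the required bound for these values of $t$. Let $x\in A$. Since
$V_x(0)\geq0$ and $V_x'\geq e^{-K}$ on $[0,1]$, we have $V_x(1)\geq e^{-K}$.
The inequality $V_x'\geq V_x/a$ now implies that
$V_x(t)\geq e^{-K}e^{(t-1)/a}$ for $t\geq1$. By (P1),
$$
e^{\kappa_t(x)}\leq \frac{a}{V_x(t)}\leq a\,e^{K+1/a}\,e^{-t/a}
\quad\text{for } t\geq1.
$$

\smallskip

\emph{(P6)} The pair $(-u,-v)$ is also positive of size $a$, and passing to it
interchanges $\Gamma^+$ and $\Gamma^-$. So it is enough to treat $\Gamma^+$. It
is also enough to verify \eqref{eq:thin} for small $\delta$, because $Y$ has
finite volume.

By (P2), there is $\rho>0$ with $B_\rho(\Gamma^+)\subset A$. Choose $L>0$ such
that $\varphi^{-t}$ is $e^{Lt}$-Lipschitz for all $t\geq0$. Given
$\delta\leq\rho$, define $t\geq0$ by $\delta=\rho e^{-Lt}$. Since $\Gamma^+$ is
invariant, $\varphi^{-t}$ maps $B_\delta(\Gamma^+)$ into $B_\rho(\Gamma^+)$.
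Since $u$ vanishes on $\Gamma^+$, we conclude that
\begin{equation}
\label{eq:nbhd}
B_\delta(\Gamma^+)\subset\varphi^t(A)\cap\{|u|\leq C_1\delta\},
\quad\text{where } C_1=\max_Y|du|.
\end{equation}

Fix $\theta\in(0,1)$ so close to $1$ that
$$
\beta:=\theta+\frac{n}{aL}-1>0.
$$
This is possible because $n\geq 1$. The function $|u|^{-\theta}$ is integrable
on $Y$, for zero is a regular value of $u$. The map $\varphi^t$ multiplies the
volume form by $e^{(n+1)\kappa_t}$ and the function $u$ by $e^{\kappa_t}$.
Hence, by \eqref{eq:nbhd} and (P5),
\begin{align*}
\vol B_\delta(\Gamma^+)
&\leq\int_{\varphi^t(A)}\Big(\frac{C_1\delta}{|u|}\Big)^{\theta}\,d\vol
=(C_1\delta)^\theta\int_A e^{(n+1-\theta)\kappa_t}\,|u|^{-\theta}\,d\vol\\
&\leq C_2\,\delta^\theta\,e^{-(n+1-\theta)t/a}
\leq C_2\,\delta^\theta\,e^{-nt/a}
=C_2\,\delta^\theta\,(\delta/\rho)^{n/(aL)},
\end{align*}
where $C_2$ does not depend on $\delta$. The right-hand side is a constant
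multiple of $\delta^{1+\beta}$, as required. \qed

\section{Proofs}
\label{sec:proofs}

We first deduce the results on the Poisson bracket invariant from Theorem
\ref{thm:disp}, and then prove that theorem.

\subsection{The Poisson bracket invariant}
For a partition of unity $\vec f$, set
$$
\sigma(\vec f\,)=\max_Y\sum_i|df_i|.
$$
Theorems \ref{thm:main} and \ref{thm:refine} follow from Theorem \ref{thm:disp}
and the next two statements.

\begin{Proposition}
\label{prop:partition}
Let $\Gamma\subset Y$ be a thin compact set. There are constants $C,\gamma>0$
with the following property. For every sufficiently large $N$, there exist an
open set $U$ with $\bar U\cap\Gamma=\emptyset$, contactomorphisms
$g_1,\ldots,g_N$ with $|\kappa(g_i)|\leq\log2$, and a partition of unity
$\vec f=(f_1,\ldots,f_N)$ with $\supp f_i\subset g_i^{-1}(U)$, such that
$$
\sigma(\vec f\,)\leq CN^{-\gamma}.
$$
\end{Proposition}

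\begin{Lemma}
\label{lem:product}
Let $\vec f=(f_i)$ and $\vec p=(p_j)$ be partitions of unity, and let
$\vec f\vec p$ be the partition of unity formed by all products $f_ip_j$. Then
$$
P_\alpha(\vec f\vec p\,)\leq P_\alpha(\vec p\,)
+\sigma(\vec f\,)\big(2+2\sigma(\vec p\,)+\sigma(\vec f\,)\big).
$$
In particular,
$P_\alpha(\vec f\,)\leq\sigma(\vec f\,)\big(2+\sigma(\vec f\,)\big)$.
\end{Lemma}

\begin{proof}
Let $F=\sum\lambda_{ij}f_ip_j$ and $G=\sum\mu_{ij}f_ip_j$, with coefficients in
$[-1,1]$. Fix $x\in Y$ and set
$$
F_0=\sum_j\Big(\sum_i\lambda_{ij}f_i(x)\Big)p_j,\qquad F_1=F-F_0.
$$
Define $G_0$ and $G_1$ in the same way. The functions $F_0$ and $G_0$ are
linear combinations of the $p_j$ with constant coefficients in $[-1,1]$. Hence
$$
|\{F_0,G_0\}|\leq P_\alpha(\vec p\,),\qquad |F_0|,\,|G_0|\leq1,\qquad
|dF_0|,\,|dG_0|\leq\sigma(\vec p\,).
$$
At the point $x$, we have $F_1=0$ and $dF_1=\sum\lambda_{ij}\,p_j\,df_i$, so
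that $|dF_1|\leq\sigma(\vec f\,)$. The same holds for $G_1$. By \eqref{eq:jet},
each of $|\{F_1,G_0\}|$ and $|\{F_0,G_1\}|$ is at most
$\sigma(\vec f\,)(1+\sigma(\vec p\,))$ at $x$, and $|\{F_1,G_1\}|$ is at most
$\sigma(\vec f\,)^2$ there. Adding up the four terms gives the first assertion.
For the second, let $\vec p$ consist of the single function $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:disp} with $\eps/2$ in place of $\eps$, and then apply
Proposition \ref{prop:partition} to the resulting set $\Gamma$. The sets
$U_i=g_i^{-1}(U)$ cover $Y$, since they contain the supports of a partition of
unity. By \eqref{eq:conj},
$$
e_\alpha(U_i)\leq 2\,e_\alpha(\bar U)<\eps.
$$
When $N$ is so large that $CN^{-\gamma}\leq1$, Lemma \ref{lem:product} gives
$\pb_\alpha(\CU)\leq P_\alpha(\vec f\,)\leq 3CN^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refine}]
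Write $\CW=\{W_j\}$ and choose a subordinate partition of unity $\vec p$ with
$P_\alpha(\vec p\,)<\pb_\alpha(\CW)+\eps/2$. Let $U_i$ and $\vec f$ be as in
the previous proof, and let $\CU=\{U_i\cap W_j\}$. Then $\CU$ refines $\CW$ and
$e_\alpha(\CU)<\eps$. The partition $\vec f\vec p$ is subordinate to $\CU$.
Since $\sigma(\vec f\,)\to0$ as $N\to\infty$, Lemma \ref{lem:product} shows
that $\pb_\alpha(\CU)<\pb_\alpha(\CW)+\eps$ for large $N$.

Conversely, if $(q_{ij})$ is any partition of unity subordinate to $\CU$, then
the sums $\sum_iq_{ij}$ form a partition of unity subordinate to $\CW$. Passing
to these sums does not increase $P_\alpha$. Therefore,
$\pb_\alpha(\CW)\leq\pb_\alpha(\CU)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
When $\dim Y\geq3$, inequality \eqref{eq:question} is ruled out by Theorem
\ref{thm:main}. Let $Y$ be a circle, with a periodic coordinate $z$ such that
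$\alpha=dz$. Then $X_h=h\,\p_z$, so an isotopy of length less than $E$ moves
every point by less than $E$.

Let $E>e_\alpha(\CU)$, let $\vec f$ be subordinate to $\CU$, and fix $z\in Y$.
No set $U_i$ contains the arc $[z-E,z+E]$, because $z$ cannot be moved out of
this arc by an isotopy of length less than $E$. Hence each $f_i$ vanishes
somewhere on the arc, and
$$
1=\sum_if_i(z)\leq\int_{z-E}^{z+E}\sum_i|f_i'|\leq 2E\,P_\alpha(\vec f\,).
$$
In the last step we used the identity
$\{\sum_i f_i,\sum_j\mu_jf_j\}=\sum_j\mu_jf_j'$ and chose the signs $\mu_j$
appropriately at each point. Thus \eqref{eq:question} holds with $C=1/2$.
\end{proof}

It remains to prove Proposition \ref{prop:partition}. The idea comes from the
classical fact that a set of codimension greater than one can be cut out by a
function whose gradient is small in $L^1$; see, e.g., \cite{EG}. Averaging over
a transitive family of contactomorphisms turns this integral bound into a
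pointwise one.

\begin{proof}[Proof of Proposition \ref{prop:partition}]
We may assume that $\Gamma\neq\emptyset$. The constants $C_1,C_2,\ldots$ below
do not depend on $N$.

\smallskip

\emph{Step 1: a family of contactomorphisms.} The vector $X_H(x)$ takes all
values in $T_xY$ as $H$ varies. By compactness, there are functions
$H_1,\ldots,H_m$ whose contact vector fields span $TY$ everywhere. For
$w\in\R^m$, let $g_w$ be the composition of the time-$w_j$ flows of $X_{H_j}$,
$j=1,\ldots,m$. Then $g_0=\mathit{id}$, and $\p_{w_j}g_w=X_{H_j}$ at $w=0$. We
claim that, for $r>0$ small enough, the cube $Q=[-r,r]^m$ has the following
properties:
\begin{itemize}
\item[(a)] for all $w,w'\in Q$ and $x\in Y$, we have
$|\kappa(g_w)|\leq\log 2$, $\|dg_w\|\leq2$ and
$\dist\big(g_w(x),g_{w'}(x)\big)\leq C_1|w-w'|$;
\item[(b)] for every $x\in Y$ and every open set $E\subset Y$, the Lebesgue
measure of the set $\{w\in Q\mid g_w(x)\in E\}$ is at most $C_2\vol E$.
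\end{itemize}

Assertion (a) is clear. To prove (b), fix $x_0\in Y$ and choose a set $I$ of
$2n+1$ indices such that the vectors $X_{H_j}(x_0)$, $j\in I$, form a basis.
Write $w=(w',w'')$, where $w'$ consists of the coordinates with indices in $I$.
The map $(x,w',w'')\mapsto(x,g_w(x),w'')$ is a local diffeomorphism at
$(x_0,0)$. Consequently, there are a neighborhood $O$ of $x_0$ and $r>0$ such
that, for every $x\in O$ and every $w''$ with coordinates in $[-r,r]$, the map
$w'\mapsto g_w(x)$ is injective on $[-r,r]^{2n+1}$, with Jacobian bounded away
from zero uniformly in $x$ and $w$. The change of variables formula and
Fubini's theorem give (b) for $x\in O$. Now cover $Y$ by finitely many such
neighborhoods and take the smallest $r$.

\smallskip

\emph{Step 2: cutting out $\Gamma$.} Suppose first that $N=\ell^m$ for a large
integer $\ell$. Divide $Q$ into $N$ equal cubes $Q_i$ with centers $w_i$, and
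set $g_i=g_{w_i}$. By (a), we can set $\delta=C_3/\ell$, with a suitable
constant $C_3$, so that
\begin{equation}
\label{eq:close}
\dist\big(g_w(x),g_i(x)\big)<\delta
\quad\text{for all } w\in Q_i \text{ and } x\in Y.
\end{equation}
Smoothing a piecewise linear function of $\dist(\cdot,\Gamma)$, we obtain a
smooth function $\chi\colon Y\to[0,1]$ which vanishes on $B_\delta(\Gamma)$,
equals one outside $B_{3\delta}(\Gamma)$, and satisfies $|d\chi|\leq 2/\delta$.
Set
$$
U=\{y\in Y\mid\dist(y,\Gamma)>\delta/2\}
\quad\text{and}\quad \chi_i=\chi\circ g_i.
$$
Then $\bar U\cap\Gamma=\emptyset$ and $\supp\chi_i\subset g_i^{-1}(U)$.

\smallskip

\emph{Step 3: averaging.} For $x\in Y$, let $\nu(x)$ be the number of indices
$i$ with $g_i(x)\in B_{3\delta}(\Gamma)$. For each such index, \eqref{eq:close}
shows that $g_w(x)\in B_{4\delta}(\Gamma)$ for all $w\in Q_i$. The cube $Q_i$
has measure $(2r)^m/N$. Hence (b) and \eqref{eq:thin} give
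\begin{equation}
\label{eq:count}
\frac{\nu(x)}{N}\leq \frac{C_2}{(2r)^m}\vol B_{4\delta}(\Gamma)
\leq C_4\,\delta^{1+\beta}.
\end{equation}
For every other index, $\chi_i$ attains its maximum value $1$ at $x$, and so
$d\chi_i(x)=0$. Set $\Theta=\sum_i\chi_i$. When $\ell$ is large,
\eqref{eq:count} implies that, at every point $x$,
$$
\Theta\geq N-\nu(x)\geq \frac N2
\quad\text{and}\quad
\sum_i|d\chi_i|\leq\frac4\delta\,\nu(x)\leq 4C_4\,N\delta^\beta.
$$
The functions $f_i=\chi_i/\Theta$ form a partition of unity with
$\supp f_i\subset g_i^{-1}(U)$, and
$$
\sum_i|df_i|\leq\frac1\Theta\sum_i|d\chi_i|+\frac{|d\Theta|}{\Theta}
\leq\frac2\Theta\sum_i|d\chi_i|\leq 16\,C_4\,\delta^\beta.
$$
Since $\delta=C_3N^{-1/m}$, this proves the proposition for $N=\ell^m$, with
$\gamma=\beta/m$.

For an arbitrary large $N$, carry out the construction with
$\ell=\lfloor N^{1/m}\rfloor$, and set $g_i=g_1$ and $f_i=0$ for
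$\ell^m<i\leq N$. This affects only the constant $C$.
\end{proof}

\subsection{Displacement off a thin set}
By Proposition \ref{prop:exist}, there is a positive pair of size $a$ with
$\pi a^2<\eps$, and the associated set $\Gamma$ is thin by (P6). Thus Theorem
\ref{thm:disp} is a consequence of the following estimate, in which we keep the
notation of Section \ref{sec:pairs}.

\begin{Proposition}
\label{prop:energy}
Let $(u,v)$ be a positive pair of size $a$. Then $e_\alpha(Z)\leq\pi a^2$ for
every compact set $Z\subset Y\smallsetminus\Gamma$.
\end{Proposition}

By (P3), the map $\varphi^{2T}$ displaces $Z$ when $T$ is large. However, the
length of the isotopy $\varphi^t$ grows linearly with $T$, and $T$ depends on
$Z$. To obtain a uniform bound, we truncate the Hamiltonian without changing it
near the moving hypersurface $\varphi^t(S)$. Truncation along a moving set is a
standard device in Hofer geometry; cf.\ \cite{Us,RZ}.

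\begin{proof}
Choose $T>0$ as in (P3), so that
\begin{equation}
\label{eq:T}
Z\subset\varphi^{-T}(A)\quad\text{and}\quad Z\cap\varphi^T(A)=\emptyset.
\end{equation}
Fix $\tau>0$ and a smooth function $\zeta\colon\R\to\R$ such that
$\zeta(y)=y$ for $|y|\leq1+\tau$ and $|\zeta|\leq1+2\tau$ everywhere. Set
$$
b(t)=\frac{a}{\cosh(t/a)}\quad\text{and}\quad
h_t=b(t)\,\zeta\big(u/b(t)\big).
$$
Let $\psi_t$, $t\in[-T,T]$, be the contact isotopy generated by $h_t$, with
$\psi_{-T}=\mathit{id}$. Its length is at most
\begin{equation}
\label{eq:length}
(1+2\tau)\int_{-\infty}^\infty\frac{a\,dt}{\cosh(t/a)}=(1+2\tau)\,\pi a^2.
\end{equation}

We claim that $\psi_T$ maps $\varphi^{-T}(A)$ into $\varphi^T(A)$. The function
$h_t$ agrees with $u$ on the open set $\{|u|<(1+\tau)b(t)\}$, which contains
$\varphi^t(S)$ by (P4). Hence, for every $x\in S$, the curve
$t\mapsto\varphi^t(x)$ is a trajectory of $X_{h_t}$. By uniqueness of solutions,
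$$
\psi_t\big(\varphi^{-T}(x)\big)=\varphi^t(x)
\quad\text{for all } x\in S \text{ and } t\in[-T,T].
$$
In other words, the isotopy
$$
\Phi_t=\varphi^{-t}\circ\psi_t\circ\varphi^{-T},\qquad t\in[-T,T],
$$
which starts at the identity, fixes $S$ pointwise. Since every $\Phi_t$ is a
bijection, it preserves the complement of $S=\{v=0\}$ as well. So, if $v(x)>0$,
the continuous function $t\mapsto v(\Phi_t(x))$ never vanishes and remains
positive. Therefore $\Phi_T(A)\subset A$, which is the claim.

Combining the claim with \eqref{eq:T}, we see that $\psi_T(Z)\subset
\varphi^T(A)$ is disjoint from $Z$. By \eqref{eq:length},
$e_\alpha(Z)\leq(1+2\tau)\pi a^2$. Letting $\tau\to0$ completes the proof of
the proposition, and hence of Theorem \ref{thm:disp}.
\end{proof}

\end{document}
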